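\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Denominators of extremal quasimodular forms]{Denominators of extremal
  quasimodular forms by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that only primes less than $w$ divide the denominators
  of the Fourier coefficients of a normalized extremal quasimodular form of
  weight $w$ and depth $\leq4$. This was conjectured by M.~Kaneko and M.~Koike
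  and first proved by P.~J.~Grabner. Our argument is a dimension count modulo
  $p$. It treats all weights and all depths $\leq4$ at once, and it needs
  neither recursions nor machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Extremal quasimodular forms were introduced by M.~Kaneko and M.~Koike in
\cite{KK}. They are the forms of given weight $w$ and depth $r$ whose vanishing
order at $i\infty$ is one less than the dimension of the ambient space. For
$r\leq4$ these authors conjectured that, once the leading coefficient is scaled
to $1$, no prime $\geq w$ occurs in the denominator of any Fourier coefficient.
They also conjectured that the coefficients are positive for $w>2$, which is a
separate question not considered here.

F.~Pellarin \cite{Pellarin} proved existence and uniqueness of normalized
extremal forms of depth $\leq4$ by means of a Wronskian. He also obtained the
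statement on denominators for $r=1$ and $6\mid w$, and A.~Mono \cite{Mono} dealt
with the remaining weights in depth $1$. The full statement is a theorem of
P.~J.~Grabner \cite[Theorem~6.5]{Grabner}. His proof starts from a description
of the modular differential equations with quasimodular solutions. From these
equations he derives, separately for each depth, explicit operators raising and
lowering the weight, and then factors the normalizing constants. In depth $4$
the operators are found by computer algebra and fill an appendix. This
approach yields explicit formulas, and it has been taken up in
\cite{KaminakaKato,Nakaya} to study which extremal forms have integral
coefficients.

In the present paper we prove Grabner's theorem without computing any extremal
form. A prime $p$ can occur in a denominator only if some non-zero polynomial of
weight $w$ and depth $\leq r$ over $\Fp$ has a $q$-expansion vanishing to more
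than the extremal order. It is therefore enough to show that Pellarin's bound
for the vanishing order remains true in every characteristic $p>w$. This is a
sharp bound of Sturm type. Much larger bounds, valid for every depth and every
modulus, have been given by W.~Craig \cite{Craig}.

The closest relative of our argument is the proof of
\cite[Theorem~2.3]{Pellarin}; see also \cite[Sections~3 and~4]{Grabner} and,
for vector valued modular forms, \cite{Mason}. From there we take the polynomial
attached to a quasimodular form and the idea of playing the independence of its
derivatives against their vanishing orders. Our contribution is to carry this
out modulo $p$, with a dimension count in place of the Wronskian. The identity
$\theta^p=\theta$ for $\theta=q\frac d{dq}$, on which this rests, is familiar
from the work of J.-P.~Serre \cite{Serre} and H.~P.~F.~Swinnerton-Dyer
\cite{SD}. The way we use it is a simple instance of $p$-curvature (see
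\cite{Katz}), which has been studied for Ramanujan's differential equations by
H.~Movasati \cite{Movasati} and F.~Bianchini \cite{Bianchini}. None of the
results of these papers is needed below.

In Section~\ref{sec:basics} we fix notation and list the textbook facts that we
use.

In Section~\ref{sec:mod-p} we show that a non-zero form of weight $<p$ over
$\Fp$ has a non-zero $q$-expansion, and that it and its first $r$ Serre
derivatives are independent over the modular forms.

In Section~\ref{sec:conjecture} we bound the vanishing order and deduce the
theorem.

\section{Basics}\label{sec:basics}

All weights are even, and all forms are of level one.

\subsection{Modular and quasimodular forms}

The facts in this subsection can be found in \cite{Zagier}. The Eisenstein
series
\begin{gather*}
  E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n,\qquad
  E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,\\
  E_6=1-504\sum_{n\geq1}\sigma_5(n)q^n
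\end{gather*}
are algebraically independent. With $\theta=q\frac d{dq}$ they satisfy
Ramanujan's identities
\begin{equation}\label{eq:ramanujan}
  \theta E_2=\frac{E_2^2-E_4}{12},\quad
  \theta E_4=\frac{E_2E_4-E_6}{3},\quad
  \theta E_6=\frac{E_2E_6-E_4^2}{2}.
\end{equation}
The monomials
\begin{equation}\label{eq:monomials}
  E_2^aE_4^bE_6^c\qquad(2a+4b+6c=w,\ a\leq r)
\end{equation}
are a basis of the space $\QM_w^r$ of quasimodular forms of weight $w$ and depth
$\leq r$. For $w\geq0$ the space $\M_w=\QM_w^0$ of modular forms has dimension
$\lfloor w/12\rfloor$ if $w\equiv2\pmod{12}$, and $\lfloor w/12\rfloor+1$
otherwise. In particular, $\dim\M_{w+12}\leq\dim\M_w+1$ for all even $w$,
including negative ones. Since $\dim\QM_w^r=\sum_{j=0}^r\dim\M_{w-2j}$, we get
for $m\geq1$
\begin{equation}\label{eq:dim-upper}
  \dim\QM_{w+12m}^r\leq\dim\QM_w^r+(r+1)m.
\end{equation}
Moreover, $\dim\M_{12m}=m+1$ and $\dim\M_{12m-2j}=m$ for $1\leq j\leq4$, so that
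\begin{equation}\label{eq:dim-exact}
  \sum_{j=0}^r\dim\M_{12m-2j}=(r+1)m+1\qquad\text{for }r\leq4.
\end{equation}

\begin{definition}
  Let $d=\dim\QM_w^r\geq1$. A form $f\in\QM_w^r$ is \emph{normalized extremal}
  if $f=q^{d-1}+\mathcal{O}(q^d)$.
\end{definition}

\subsection{Reduction modulo $p$}\label{sec:reduction}

Let $p\geq5$ be a prime, and let $P,Q,R$ be indeterminates of weights $2,4,6$.
We write $\QM_w^r(\Fp)$ for the space of polynomials in $\Fp[P,Q,R]$ that are
homogeneous of weight $w$ and have degree $\leq r$ in $P$, and we put
$\M_w(\Fp)=\QM_w^0(\Fp)$. Counting monomials shows that these spaces have the
same dimensions as $\QM_w^r$ and $\M_w$. A polynomial $F$ has to be
distinguished from its \emph{$q$-expansion}
\begin{equation*}
  \widetilde F=F(E_2,E_4,E_6)\in\Fp[[q]],
\end{equation*}
which may vanish although $F\neq0$. We denote by $\ord F$ the order of
$\widetilde F$ at $q=0$; it is $\infty$ if $\widetilde F=0$.

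The polynomial $\Delta=(Q^3-R^2)/1728$ has the expansion $q+\mathcal{O}(q^2)$.
For each $0\leq i<\dim\M_w$ choose $b_i,c_i\geq0$ with $4b_i+6c_i=w-12i$. Then
\begin{equation}\label{eq:basis}
  \ord\left(\Delta^iQ^{b_i}R^{c_i}\right)=i\qquad(0\leq i<\dim\M_w),
\end{equation}
so these products are a basis of $\M_w(\Fp)$. Writing $B\in\M_w(\Fp)$ in this
basis, we see that
\begin{align}
  \widetilde B=0\quad&\text{implies}\quad B=0,\label{eq:injective}\\
  B(1,1)=0\quad&\text{implies}\quad\Delta\mid B.\label{eq:cusp}
\end{align}

By \eqref{eq:ramanujan}, the derivation $D$ of $\Fp[P,Q,R]$ given by
\begin{equation*}
  DP=\frac{P^2-Q}{12},\qquad DQ=\frac{PQ-R}3,\qquad DR=\frac{PR-Q^2}2
\end{equation*}
acts as $\theta$ on $q$-expansions. Hence the Serre derivative
$\partial_kF=DF-\frac k{12}PF$ satisfies
\begin{equation}\label{eq:order}
  \ord\partial_kF\geq\ord F.
\end{equation}
As in characteristic $0$ (cf.~\cite[Proposition~3.3]{KK}), the operator
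$\partial_{w-r}$ maps $\QM_w^r(\Fp)$ to $\QM_{w+2}^r(\Fp)$. Indeed, a term
$P^{r+1}Q^bR^c$ can only come from $P^rQ^bR^c$, and it does so with the factor
$\frac1{12}(r+4b+6c-(w-r))=0$. For $F\in\QM_w^r(\Fp)$ we put
$\partial_{w-r}^0F=F$ and
\begin{equation*}
  \partial_{w-r}^jF=\partial_{w-r+2j-2}\cdots\partial_{w-r+2}\,\partial_{w-r}F
  \in\QM_{w+2j}^r(\Fp).
\end{equation*}

\section{Quasimodular forms modulo $p$}\label{sec:mod-p}

Let $K=\Fp((q))$, and let $t$ be a further indeterminate. We extend $\theta$ to
$K(t)$ by $\theta t=0$ and consider the derivation
\begin{equation*}
  \delta=\theta+\frac d{dt}.
\end{equation*}
Given $r$, we attach to every $F\in\Fp[P,Q,R]$ of degree $\leq r$ in $P$ the
polynomial
\begin{equation*}
  F^*=t^rF\left(E_2+\frac{12}t,E_4,E_6\right)\in\Fp[[q]][t].
\end{equation*}
It has degree $\leq r$ in $t$, and the coefficient of $t^r$ is $\widetilde F$.
(For a complex form $f$, with $q=e^{2\pi iz}$ and $t=2\pi iz$, this would be a
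constant multiple of $z^{r-w}f(-1/z)$, the function used in
\cite{Pellarin,Grabner}.)

\begin{lemma}\label{lem:star}
  For $F\in\QM_w^r(\Fp)$ we have
  \begin{equation*}
    (\partial_{w-r}F)^*=\delta F^*-\frac{w-r}{12}E_2F^*.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\psi$ be the ring homomorphism that sends $P,Q,R$ to $t^2E_2+12t$,
  $t^4E_4$, $t^6E_6$. By \eqref{eq:ramanujan},
  \begin{align*}
    \psi(DP)&=t^4\theta E_2+2t^3E_2+12t^2,\\
    \psi(DQ)&=t^6\theta E_4+4t^5E_4,\\
    \psi(DR)&=t^8\theta E_6+6t^7E_6.
  \end{align*}
  Thus $\psi(DG)=t^2\delta\psi(G)$ holds for $G=P,Q,R$, and hence for all $G$.
  Put $k=w-r$. Homogeneity gives $\psi(F)=t^kF^*$ and
  $\psi(\partial_kF)=t^{k+2}(\partial_kF)^*$. Therefore
  \begin{align*}
    t^{k+2}(\partial_kF)^*
    &=t^2\delta\left(t^kF^*\right)-\frac k{12}\left(t^2E_2+12t\right)t^kF^*\\
    &=t^{k+2}\left(\delta F^*-\frac k{12}E_2F^*\right).\qedhere
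  \end{align*}
\end{proof}

The next lemma is the only step in which $p$ has to exceed the weight.

\begin{lemma}\label{lem:nonzero}
  If $F\in\Fp[P,Q,R]$ is non-zero and homogeneous of weight $w<p$, then
  $\widetilde F\neq0$.
\end{lemma}

\begin{proof}
  Let $F$ be a counterexample of least weight $w$, and let $r$ be its degree in
  $P$. By \eqref{eq:injective} we have $r\geq1$, and $2r\leq w$ gives
  $0<w-r<p$. The factors of $F$ are homogeneous and $\Fp[[q]]$ is a domain, so
  $F$ is irreducible by minimality.

  The polynomial $G=\partial_{w-r}F$ has $\widetilde G=0$ by \eqref{eq:order}.
  Suppose that $F\nmid G$. Then $F$ and $G$ are coprime in $\Fp(Q,R)[P]$ by
  Gauss's lemma. So the homogeneous ideal $(F,G)$ of $\Fp[P,Q,R]$ contains a
  non-zero element of $\Fp[Q,R]$, and hence a non-zero homogeneous one. Its
  $q$-expansion vanishes, contrary to \eqref{eq:injective}. Thus $F\mid G$, and
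  comparing weights gives $G=cPF$ with $c\in\Fp$. Since $G$ has degree $\leq r$
  in $P$, it follows that $G=0$.

  Now set $q=0$ in Lemma~\ref{lem:star}. The polynomial
  $h(t)=t^rF(1+12/t,1,1)$ then satisfies
  \begin{equation*}
    \frac{dh}{dt}=\frac{w-r}{12}\,h.
  \end{equation*}
  As $p\nmid w-r$, comparing degrees shows that $h=0$, that is, $F(P,1,1)=0$.
  By \eqref{eq:cusp}, the coefficient of each power of $P$ in $F$ is divisible
  by $\Delta$. Then $F/\Delta$ is a counterexample of smaller weight, a
  contradiction.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:nonzero} can also be deduced from the structure theory of
  modular forms modulo $p$ in \cite[Theorem~2]{SD}; see also
  \cite[Proposition~7]{Movasati}. The direct proof above borrows from
  transcendence theory the device of studying an irreducible polynomial that
  divides its own derivative (cf.~\cite{Nesterenko}). The lemma can fail for
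  $w=p+1$, as $E_2E_4-E_6\equiv0\pmod5$ shows.
\end{remark}

\begin{lemma}\label{lem:independent}
  Let $r<p$, and let $F\in\QM_w^r(\Fp)$ satisfy $\widetilde F\neq0$. If
  $B_0,\ldots,B_r\in\Fp[Q,R]$ are homogeneous and
  \begin{equation*}
    \sum_{j=0}^rB_j\,\partial_{w-r}^jF=0,
  \end{equation*}
  then $B_0=\cdots=B_r=0$.
\end{lemma}

\begin{proof}
  Otherwise let $s\leq r$ be the largest index with $B_s\neq0$. Then
  $\sum_{j=0}^s\widetilde B_j\,(\partial_{w-r}^jF)^*=0$, and
  $\widetilde B_s\neq0$ by \eqref{eq:injective}. By Lemma~\ref{lem:star} and
  induction, $(\partial_{w-r}^jF)^*$ equals $\delta^jF^*$ plus a $K$-linear
  combination of the $\delta^iF^*$ with $i<j$. Hence $\delta^sF^*$ lies in the
  $K$-span $W\subset K[t]$ of the $\delta^iF^*$ with $0\leq i<s$. Consequently
  $W$ contains $F^*$, is stable under $\delta$, and has dimension $\leq r$.

  The $\Fp$-linear operators $\theta$ and $\frac d{dt}$ on $K[t]$ commute. We
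  have $\theta^p=\theta$ by Fermat's little theorem, and $(\frac d{dt})^p=0$.
  Therefore
  \begin{equation*}
    \delta^p=\theta,\qquad\text{that is,}\qquad\frac d{dt}=\delta-\delta^p.
  \end{equation*}
  So $W$ is stable under $\frac d{dt}$ as well. But $F^*$ has degree exactly
  $r<p$ in $t$. Differentiating it repeatedly, we find elements of $W$ of
  degrees $r,r-1,\ldots,0$. This contradicts $\dim_KW\leq r$.
\end{proof}

\section{Vanishing orders and the conjecture of Kaneko and Koike}
\label{sec:conjecture}

\begin{proposition}\label{prop:order}
  Let $r\leq4$, and let $p\geq5$ be a prime with $p>w$. Then every non-zero
  $F\in\QM_w^r(\Fp)$ satisfies
  \begin{equation*}
    \ord F\leq\dim\QM_w^r-1.
  \end{equation*}
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:nonzero}, $n=\ord F$ is finite. Choose $m\geq1$ with
  $\dim\M_{w+12m}\geq n$. We compare two subspaces of $\QM_{w+12m}^r(\Fp)$. The
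  first is
  \begin{equation*}
    V=\sum_{j=0}^r\M_{12m-2j}(\Fp)\,\partial_{w-r}^jF.
  \end{equation*}
  It has dimension $(r+1)m+1$ by Lemma~\ref{lem:independent} and
  \eqref{eq:dim-exact}, and its elements have order $\geq n$ by
  \eqref{eq:order}. The second is the span $U$ of the basis elements
  \eqref{eq:basis} of $\M_{w+12m}(\Fp)$ with $i<n$. It has dimension $n$, and
  its non-zero elements have order $<n$. Hence $U\cap V=\{0\}$, and
  \eqref{eq:dim-upper} gives
  \begin{equation*}
    n+(r+1)m+1\leq\dim\QM_{w+12m}^r\leq\dim\QM_w^r+(r+1)m.\qedhere
  \end{equation*}
\end{proof}

We now return to characteristic $0$.

\begin{theorem}\label{thm:main}
  Let $r\leq4$, $w\geq2$, and $\QM_w^r\neq\{0\}$. Then $\QM_w^r$ contains exactly
  one normalized extremal form, and no non-zero element of $\QM_w^r$ vanishes
  to higher order. The Fourier coefficients of this form are rational, and
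  every prime dividing one of their denominators is less than $w$.
\end{theorem}

\begin{proof}
  Let $d=\dim\QM_w^r$, and let $A$ be the $d\times d$ integer matrix whose
  columns list the coefficients of $1,q,\ldots,q^{d-1}$ in the monomials
  \eqref{eq:monomials}. We claim that no prime $p\geq w$ divides $\det A$. For
  $w=2$ the only monomial is $E_2$, and $\det A=1$. For even $w\geq4$ such a
  prime satisfies $p\geq5$ and $p>w$. A non-zero vector in the kernel of $A$
  modulo $p$ would then give a non-zero $F\in\QM_w^r(\Fp)$ with $\ord F\geq d$,
  which Proposition~\ref{prop:order} excludes.

  In particular $\det A\neq0$, so the first $d$ coefficients of a form in
  $\QM_w^r$ can be prescribed arbitrarily and determine the form. This proves
  the first sentence. By Cramer's rule, the normalized extremal form is
  $1/\det A$ times an integer linear combination of the monomials
  \eqref{eq:monomials}. These lie in $\Z[[q]]$, so every denominator divides
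  $\det A$.
\end{proof}

\begin{remark}
  Let $\Lambda=\Z[\frac1p:p<w]$. The same proof shows, for $r\leq4$, that every
  $f\in\QM_w^r$ whose first $\dim\QM_w^r$ coefficients lie in $\Lambda$ belongs
  to $\Lambda[E_2,E_4,E_6]$.
\end{remark}

\begin{remark}
  The argument stops at depth $4$ because $\dim\M_{12m-10}=m-1$, so that
  \eqref{eq:dim-exact} fails for $r=5$.
\end{remark}

\end{document}
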